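\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\F}{\mathbb{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cyc}{\sum_{\mathrm{cyc}}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Span}{Span}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Orbifold algebras for $S_n$ over any field]{Drinfeld orbifold algebras and PBW deformations\\ for symmetric groups over arbitrary fields}
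\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Foster-Greenwood and Kriloff classified the complex Drinfeld orbifold algebras for $S_n$ acting by its permutation representation. We classify all PBW deformations of the same skew group algebra, for every $n\geq3$ and over every field. The group action and the commutator relations may both deform. Away from characteristic two there is one normal form with four parameters, and an exceptional family occurs for $S_3$ in characteristic three. In characteristic two there is a normal form with up to eighteen parameters subject to explicit equations, which depend only on the parity of $n$ once $n\geq7$. In all cases we determine which normal forms are equivalent.
\end{abstract}

\maketitle

\section{Introduction}

Let a finite group $G$ act linearly on a vector space $V$. The skew group algebra $S(V)\#G$ has two kinds of relations: vectors commute with each other, and group elements act on vectors. Drinfeld~\cite{Dr} deformed the first kind and Lusztig~\cite{Lu} the second. In the Drinfeld orbifold algebras of Shepler and Witherspoon~\cite{SW12}, the action is kept and the commutator of two vectors may have degree one. When the characteristic divides $|G|$, a deformation of the action cannot always be removed by a change of generators~\cite{SW15}. A classification of Poincar\'e--Birkhoff--Witt (PBW) deformations must then treat both kinds of relations together.

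For $S_n$ acting by permutations on $\mathbb{C}^n$, Foster-Greenwood and Kriloff~\cite{FGK} showed that the Drinfeld orbifold algebras form a one-parameter Lie family and a three-parameter family (two parameters if $n=3$). They later studied doubled representations, again over $\mathbb{C}$~\cite{FGK2}. In positive characteristic, Krawzik and Shepler~\cite{KS} classified deformations for the permutation representation in which commutators of vectors have degree zero. General PBW conditions in characteristic other than two are given in~\cite{SW16}, and first-order deformations for cyclic groups are computed in~\cite{LS}.

Here we extend the classification of~\cite{FGK} to all fields and all PBW deformations. Two deformations are called equivalent if they are isomorphic by a filtered map inducing the identity on $S(V)\#G$. Below, $z=x_1+\dots+x_n$ and $K$ is the sum of all $3$-cycles.

\begin{theorem*}
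Let $n\geq3$ and let $\F$ be a field of characteristic other than two. Up to equivalence, the PBW deformations of $\F[x_1,\dots,x_n]\#S_n$ are the algebras with relations $gx_i=x_{g(i)}g$ and
\[
[x_i,x_j]=a(x_i-x_j)+\sum_{k\neq i,j}\bigl((fx_i+\zeta)(jik)-(fx_j+\zeta)(ijk)\bigr),\qquad \zeta=q(z-fK)+c,
\]
where $a,f,q,c\in\F$, with $q=0$ if $n=3$, and $af=aq=ac=0$. The condition $ac=0$ is omitted when $n=3=\operatorname{char}\F$.
\end{theorem*}

\begin{theorem*}
Let $n\geq3$ and let $\F$ have characteristic two. Up to equivalence, the PBW deformations of $\F[x_1,\dots,x_n]\#S_n$ are given by an explicit normal form in $18$ parameters ($17$ if $n=4$, and $12$ if $n=3$), subject to the polynomial equations of Theorem~\ref{thm:two}. For $n\geq7$, the Drinfeld orbifold algebras among them form four explicit families if $n$ is odd and four if $n$ is even.
\end{theorem*}

For the remaining deformations in characteristic two, the answer is the system of equations itself, and we do not decompose its solution set. In that characteristic, unlike over $\mathbb{C}$, a deformation class can be supported both on and off the identity, and the deformation of the action need not be removable.

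Section~\ref{sec:algebras} gives the precise statements. The plan of proof, which is to find the cocycles (Section~\ref{sec:cohomology}) and then clear two obstructions (Sections~\ref{sec:lifting} and~\ref{sec:clearing}), follows~\cite{SW12,FGK}. Two observations keep the calculations short. First, the $3$-cycle cocycle has an integral representative whose obstruction vanishes identically, so no correction on $5$-cycles has to be found. Second, in characteristic two every deformation of the action comes from cup products of five derivations. Section~\ref{sec:reduction} absorbs these into a twisted multiplication, in the spirit of Gerstenhaber~\cite{Ge} and Zhang~\cite{Zh}.

\section{Preliminaries}

Throughout, $\F$ is a field, $n\geq3$, $G=S_n$, $B=\F G$, and $s=(12)$. Permutations compose from right to left. The symbol $\cyc$ denotes the sum over cyclic permutations of the indices $1,2,3$.

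\subsection*{Skew group algebras}
Let $V$ have basis $x_1,\dots,x_n$. The algebra $T=T(V)\#G$ is generated by $B$ and the $x_i$, with $gx_i=x_{g(i)}g$. It is graded, with $T_0=B$ and $T_1=M:=\bigoplus x_iB$. We write group elements on the right, and $t[g]$ is the coefficient of $g$ in $t$. Put $r_{ij}=[x_i,x_j]$ and $R=\bigoplus_{i<j}r_{ij}B$, so that $A:=S(V)\#G=T/(R)$. Besides $z$ and $K$, we use
\[
L_i=\sum_{k\neq i}(ik),\qquad C_{ij}=\sum_{k\neq i,j}(ijk),\qquad \Omega=\sum_{i<j}(ij).
\]

\subsection*{Cochains}
An \textbf{$m$-cochain} is a linear map $\kappa:\bigwedge^mV\to A$, recorded by its values $\kappa_{i_1\dots i_m}$ on basis vectors. It is \textbf{constant} if its values lie in $B$ and \textbf{linear} if they lie in $M$. The group acts by $({}^g\kappa)_{g(i_1)\dots g(i_m)}=g\kappa_{i_1\dots i_m}g^{-1}$. The differential is given in low degrees by
\[
(du)_{12}=[x_1,u_2]+[u_1,x_2],\qquad (d\kappa)_{123}=\cyc[x_3,\kappa_{12}].
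\]
In equations between elements, $d\kappa$ stands for $(d\kappa)_{123}$. We regard a $2$-cochain with values in $B\oplus M$ as the right $B$-linear map on $R$ with $r_{ij}\mapsto\kappa_{ij}$. It is $G$-invariant exactly when this is a bimodule map, and it is then determined by $\kappa_{12}$.

\subsection*{PBW deformations}
A \textbf{PBW deformation} is a nonnegatively filtered algebra $\cH$ with an isomorphism $\gr\cH\cong A$. Choose lifts of the $x_i$ to filtered degree one, again called $x_i$. Then
\begin{equation}\label{eq:presentation}
g\,x_{g^{-1}(i)}\,g^{-1}=x_i+(\ell_g)_i,\qquad [x_i,x_j]=\kappa_{ij}.
\end{equation}
Here the $\ell_g$ are constant $1$-cochains with $\ell_{gh}=\ell_g+{}^g\ell_h$, and $\kappa=\kappa^L+\kappa^C$ is the sum of a linear and a constant $2$-cochain. These relations present $\cH$ over $B$. If $\ell=0$, then $\cH=\cH_\kappa$ is a \textbf{Drinfeld orbifold algebra}.

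Conversely, take any such $\ell$ and $\kappa$. Let $T_\ell$ be the algebra defined by the first set of relations in~\eqref{eq:presentation}. In $T_\ell$ put $\rho_{ij}=[x_i,x_j]-\kappa_{ij}$ and $P=\sum\rho_{ij}B$. The next lemma is the usual criterion (compare~\cite{SW12,SW16}), in a form valid in every characteristic.

\begin{lemma}\label{le:pbw}
The products of a word in the $x_i$ and a group element form a basis of $T_\ell$. The algebra $T_\ell/(P)$ is a PBW deformation if and only if
\[
\textup{(i)}\ \ BP\subseteq P\qquad\text{and}\qquad\textup{(ii)}\ \ \cyc[x_3,\rho_{12}]\in P.
\]
\end{lemma}

\begin{proof}
We use the Diamond Lemma~\cite{Be}. Order monomials by the number of $x$'s, then by length, then lexicographically with $x_1<\dots<x_n<g$ for $g\neq1$. The relations rewrite $gh$, $gx_i$, and $x_jx_i$ for $j>i$. The ambiguities $ghh'$ and $ghx_i$ resolve because $\ell$ is a cocycle. This gives the basis of $T_\ell$.

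If (i) holds, the ambiguity $gx_jx_i$ is resolvable relative to the order. Comparing leading terms also gives $g\rho_{ij}g^{-1}=\rho_{g(i)g(j)}$, so conjugating (ii) gives the same statement for every triple. This resolves $x_kx_jx_i$. Conversely, if the quotient is PBW, a dimension count shows that $P$ is the whole part of $(P)$ of filtered degree at most two. That part contains $BP$ and the element in (ii).
\end{proof}

\section{The deformations for symmetric groups}\label{sec:algebras}

Define invariant $2$-cochains by
\[
\alpha_{12}=x_1-x_2,\qquad \mu_{12}=x_1C_{21}-x_2C_{12},\qquad \omega_{12}=C_{21}-C_{12}.
\]
For any $2$-cochain $\kappa$, set
\[
\tr(\kappa)_i=\sum_{j\neq i}\kappa_{ij},\qquad
\partial_\beta\kappa=\cyc\kappa_{12}\bigl((13)+(23)\bigr),\qquad
\partial_\mu\kappa=\cyc\kappa_{12}\sum_{k>3}\bigl((31k)+(32k)\bigr).
\]

\subsection*{Characteristic other than two}

\begin{theorem}\label{thm:odd}
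Let $\operatorname{char}\F\neq2$. Every PBW deformation of $A$ is equivalent to some $\cH_\kappa$ with
\[
\kappa=a\alpha+f\mu+\bigl(q(z-fK)+c\bigr)\omega,\qquad a,f,q,c\in\F,\quad q=0\text{ if }n=3.
\]
Such an algebra is PBW if and only if $af=aq=ac=0$, except that for $n=3=\operatorname{char}\F$ the only condition is $af=0$. Two of these deformations are equivalent if and only if they have the same $a,f,q$ and their parameters $c$ differ by a multiple of $f+nq$.
\end{theorem}

\begin{remark}
The linear parameters called $a,b$ in~\cite{FGK} correspond to $f=3(b-a)$ and $q=-b$, as one sees from the reductions of Section~\ref{sec:cohomology}. In characteristic three, the normalization $\im\kappa^L_g\subseteq V^g$ used there forces $f=0$, so it would miss every algebra with $f\neq0$.
\end{remark}

\subsection*{Characteristic two}
Now let $\operatorname{char}\F=2$. Define invariant cochains $\beta,\omega_0,\dots,\omega_4$ by their values at $(1,2)$:
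\[
\beta:(x_1+x_2)s,\quad\ \omega_0:1,\quad\ \omega_1:s,\quad\ \omega_2:L_1+L_2,\quad\ \omega_3:C_{12}+C_{21},\quad\ \omega_4:\!\!\sum_{k,l>2,\ k\neq l}\!\!(1k)(2l).
\]
Let $Q=\Span\{\omega_0,\dots,\omega_4\}$. A single subscript on an element of $Q$ denotes a coordinate, as in $q=\sum q_i\omega_i$. If $n=3$, then $\omega_4=0$ and the last coordinate is taken to be zero.

We need five derivations of $T$. Let $E$ multiply homogeneous elements by their degree. Let $\eps$ kill the $x_i$ and the even permutations and fix the odd permutations. Let $\eta$ send each $(i,i+1)$ to $1$ and $x_1$ to $x_1L_1$. Let $D$ and $\theta$ kill $B$, with $D(x_i)=1$ and $\theta(x_i)=L_i$. By Lemma~\ref{le:derivations}, the space $\g=\Span\{E,\eps,\eta\}$ preserves $R$ and is closed under brackets and squares. For $W\in\g$ and $U\in\Span\{D,\theta\}$, write
\[
W\cdot\kappa=W\circ\kappa+\kappa\circ W,\qquad \kappa\cup U=\cyc\kappa_{12}\,U(x_3).
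\]

\begin{definition}
A \textbf{linear datum} consists of
\[
X=aE+a_1\eps+a_2\eta\in\g,\qquad Y=pE+p_1\eps+p_2\eta\in\g,\qquad b,f\in\F,\qquad q\in Q,
\]
with $q_4=0$ if $n=4$, and with $Y=0$ and $f=0$ if $n=3$. Put $\nu_0=b\beta+f\mu$ and $\nu=\nu_0+zq$. For a constant $2$-cochain $\gamma$, let $\cH(\gamma)$ be generated by $B$ and the $x_i$ with relations
\begin{equation}\label{eq:two}
\begin{aligned}
gx_i&=x_{g(i)}g+X(g)+Y(g)L_i,\\
[x_i,x_j]&=X(x_i+x_j)+Y(x_i)L_j+Y(x_j)L_i+\nu_{ij}+\gamma_{ij}.
\end{aligned}
\end{equation}
The right sides are first expanded in $T$, with group elements on the right.
\end{definition}

A linear datum determines the following quantities:
\begin{align*}
w&=b\Omega+f\Omega^2,\\
\delta_0&=(a_2+p)\omega_2+(p_2+f)\omega_3+nq,\qquad \delta_1=(a+a_1)\omega_2+(p+p_1+b)\omega_3,\\
\Delta&=[X,Y]\otimes\omega_2+Y^2\otimes\omega_3+X\otimes\delta_0+Y\otimes\delta_1\ \in\g\otimes Q,\\
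\Theta(\gamma)&=b\,\partial_\beta\gamma+f\,\partial_\mu\gamma+\cyc\tr(\gamma)_3\,q_{12}+(X\cdot\gamma)\cup D+(Y\cdot\gamma)\cup\theta,\\
Z&=\Theta(q)+q\cup(aD+p\theta).
\end{align*}
Write $\Delta=E\otimes e+\eps\otimes e'+\eta\otimes e''$, and put
\begin{align*}
b_X&=(a+a_1)b+e'_1+e'_2,& f_X&=af+a_2b+e''_2,\\
b_Y&=(p+p_1)b+e''_2+e'_4,& f_Y&=pf+p_2b+e''_4.
\end{align*}

Table~\ref{tab:orbits} lists ten permutations $g_j$. For $n\geq n_j$, let $O_j$ be the sum of the distinct conjugates of $g_j$ under $S_3\times S_{n-3}$, and let $Z_j=Z[g_j]$. For $n<n_j$, let $O_j=0$ and $Z_j=0$. Table~\ref{tab:values}, together with the identity $\cyc L_3q_{12}=q\cup\theta$, evaluates $\Theta$ on $Q$. In particular, $Z=\sum Z_jO_j$.

\begin{table}[ht]
\[
\begin{array}{c|c|c|c|c}
j&g_j&n_j&\text{test scalars}&\lambda_j\\\hline
1&1&3&e_0&e_0(x_1+x_2+x_3)\\
2&(12)&3&e_1,\ e_2+b_X&e_1x_3+(e_2+b_X)(x_1+x_2)\\
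3&(14)&4&e_2&e_2(x_2+x_3)\\
4&(123)&3&e_3+f_X+e'_0&(e_3+f_X+e'_0)(x_1+x_2+x_3)\\
5&(124)&4&e_3,\ f_X&e_3x_3+f_Xx_2\\
6&(12)(34)&4&e_4+b_Y&(e_4+b_Y)(x_1+x_2)\\
7&(14)(25)&5&e_4&e_4x_3\\
8&(1234)&4&\text{none}&0\\
9&(124)(35)&5&f_Y&f_Yx_2\\
10&(14)(25)(36)&6&\text{none}&0
\end{array}
\]
\caption{Orbit representatives. The last column is used in Section~\ref{sec:lifting}.}\label{tab:orbits}
\end{table}

\begin{table}[ht]
\[
\begin{array}{c|ccc|cccc}
\gamma&\tr(\gamma)_i&\eps\cdot\gamma&\eta\cdot\gamma&\gamma\cup D&\gamma\cup\theta&\partial_\beta\gamma&\partial_\mu\gamma\\\hline
\omega_0&n-1&0&\omega_1+\omega_2&O_1&O_3&0&O_5\\
\omega_1&L_i&\omega_1&\omega_3&O_2&O_4+O_6&O_4&O_8\\
\omega_2&nL_i&\omega_2&\omega_3&0&O_4+O_5&O_4+O_5&O_9\\
\omega_3&0&0&0&O_4+O_5&O_9&0&0\\
\omega_4&0&0&0&O_7&O_9+O_{10}&O_8+O_9&0
\end{array}
\]
\caption{Operations on $Q$ in characteristic two. Also $E\cdot\gamma=0$.}\label{tab:values}
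\end{table}

\begin{theorem}\label{thm:two}
Let $\operatorname{char}\F=2$ and $n\geq3$. Every PBW deformation of $A$ is equivalent to some $\cH(\gamma)$, for a unique linear datum. The algebra $\cH(\gamma)$ is PBW if and only if the following hold.
\begin{enumerate}
\item[(a)] We have $e'_0=e''_1$ and $e'_1=e''_0$. Also, $e'_i=e''_i=0$ for $i=0,1$ if $n\geq4$, for $i=2,3$ if $n\geq5$, and for $i=4$ if $n\geq6$.
\item[(b)] If $n\geq n_j$, each test scalar in row $j$ of Table~\ref{tab:orbits} equals $Z_j$. If $n>n_j$, then $Z_j=0$.
\item[(c)] We have $\gamma=wq+\chi+c$ for some $c\in Q$, and $\Theta(\gamma)=0$. Here $\chi$ is the cochain attached to the linear datum in Definition~\ref{def:chi}.
\end{enumerate}
For $n\geq7$ we have $\chi=0$, and the conditions on the linear datum and $c$ are simply
\begin{equation}\label{eq:stable}
\Delta=0,\qquad X\cdot\nu_0=Y\cdot\nu_0=0,\qquad Z=0,\qquad \Theta(c)=0.
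\end{equation}
For a fixed linear datum, two of these deformations are equivalent if and only if their parameters $c$ differ by $t_0\delta_0+t_1\delta_1+t_1^2\omega_3$ for some $t_0,t_1\in\F$.
\end{theorem}

\begin{corollary}\label{cor:doa}
A deformation in Theorem~\ref{thm:two} is equivalent to a Drinfeld orbifold algebra if and only if $X=aE$ and $Y=pE$. For such data and every $n\geq3$, condition \textup{(a)} is automatic, and under \textup{(b)} the equation $\Theta(\gamma)=0$ reduces to $\Theta(c)=0$.

Let $n\geq7$ and $\xi=b^2\omega_0+bf(\omega_1+\omega_2)+f^2\omega_4$. Up to equivalence, the Drinfeld orbifold algebras are given by
\[
\kappa_{12}=a(x_1+x_2)+p(x_1L_2+x_2L_1)+\bigl(b\beta+f\mu+(z+w)q+c\bigr)_{12},
\]
with parameters in one of the following families:
\begin{enumerate}
\item any $n$: $b=f=0$ and $q=0$;
\item $n$ odd: $a=b=f=0$, $p=q_1+q_2$, and $c_1=c_2$;
\item $n$ odd: $a=p=0$, $(b,f)\neq0$, and $q,c\in\Span\{\xi,\omega_3\}$;
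\item $n$ odd: $a=p=0$, $(b,f)\neq0$, $q=b\omega_2+f\omega_3$, and $c\in\Span\{\xi,\omega_2,\omega_3\}$;
\item $n$ even: $b=f=0$, $a=q_0$, $p=q_1$, and $c_0=c_1=0$;
\item $n$ even: $b=f=p=0$, $q\in\F\omega_2$, and $c_1=0$;
\item $n$ even: $a=p=0$, $(b,f)\neq0$, $q\in\Span\{\omega_3,\omega_4\}$, $bq_4=0$, and $c\in\Span\{\xi+bq_3\omega_2,\omega_3\}$.
\end{enumerate}
\end{corollary}

\begin{example}
Take $X=\eps$ and all other parameters zero. Then the $x_i$ commute, and $gx_ig^{-1}=x_{g(i)}+1$ for odd $g$. This deformation is not equivalent to a Drinfeld orbifold algebra.
\end{example}

\begin{example}
Take $Y=E$, $q=\omega_3+\omega_4$, $X=0$, and $b=f=0$. Then $\Delta=0$ and $Z=O_{10}$. This datum lifts for $n=6$, with a constant term involving triple transpositions, and it lifts for no $n\geq7$. Thus the bound $n\geq7$ for~\eqref{eq:stable} is sharp.
\end{example}

\section{First-order deformations and cohomology}\label{sec:cohomology}

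In a PBW deformation, conjugation by $g$ and the Jacobi identity give, on leading terms,
\begin{equation}\label{eq:first}
\ell_{gh}=\ell_g+{}^g\ell_h,\qquad {}^g\kappa^L-\kappa^L=d\ell_g,\qquad d\kappa^L=0.
\end{equation}
Replacing the lifts $x_i$ by $x_i+u_i$, with $u_i\in B$, adds ${}^gu-u$ to $\ell_g$ and $du$ to $\kappa^L$. Let $\cE$ be the space of solutions of~\eqref{eq:first} modulo these changes. Equivalent deformations have the same class in $\cE$.

\subsection*{Reduction to fixed spaces}
The following replaces the characteristic zero description of Hochschild cohomology in~\cite{Fa,GK}. For $h\in G$, let $I_h\subseteq S(V)$ be the ideal generated by $(1-h)V$. Let $\mathrm{vol}_h$ span the top exterior power of the annihilator of $V^h$ in $V^*$. Its degree is $n$ minus the number of cycles of $h$. Call the image of $\kappa[h]$ in $S(V)/I_h\otimes\bigwedge V^*$ the \textbf{reduction} of $\kappa$ at $h$.

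\begin{lemma}\label{le:koszul}
The reduction at $h$ of a cocycle is divisible by $\mathrm{vol}_h$, and a cocycle is a coboundary if and only if all its reductions vanish. A constant cochain is a cocycle if and only if each component $\kappa[h]$ is divisible by $\mathrm{vol}_h$.
\end{lemma}

\begin{proof}
On $h$-components, $d$ is exterior multiplication by $\sum_i(x_i-x_{h(i)})\otimes x_i^*$. This tensor equals $\sum_jv_j\otimes\varphi_j$, where the $v_j$ form a basis of $(1-h)V$ and the $\varphi_j$ form a basis of the annihilator of $V^h$. So the complex is the Koszul complex of the regular sequence $(v_j)$, tensored with an exterior algebra having zero differential. All three statements follow.
\end{proof}

For $2$-cocycles only the classes of $1$, $(12)$, $(123)$, and $(12)(34)$ matter. For $h=(12)$ or $(12)(34)$, the element $s$ centralizes $h$ and acts by $-1$ on all multiples of $\mathrm{vol}_h$ over $S(V)/I_h$. Taking centralizer invariants gives the invariant constant cocycles:
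\begin{equation}\label{eq:constants}
\begin{array}{lll}
\operatorname{char}\F\neq2:& u_i=t_0\ \text{ in degree }1,&\F\omega\ \text{ in degree }2;\\
\operatorname{char}\F=2:& u_i=t_0+t_1L_i\ \text{ in degree }1,&Q\ \text{ in degree }2.
\end{array}
\end{equation}

\subsection*{The space of first-order deformations}

\begin{proposition}\label{prop:first}
If $\operatorname{char}\F\neq2$, each class in $\cE$ has a unique representative with $\ell=0$ and $\kappa^L=a\alpha+f\mu+qz\omega$, where $q=0$ if $n=3$. If $\operatorname{char}\F=2$, each class comes through~\eqref{eq:two} from a unique linear datum. It has a representative with $\ell=0$ if and only if $X,Y\in\F E$.
\end{proposition}

\begin{proof}
The listed pairs satisfy~\eqref{eq:first}. For $\alpha$, $\beta$, $\mu$, and multiples of $z$, this follows from Lemma~\ref{le:jacobi}. For the terms in $X$ and $Y$, it holds because, for derivations $W,U$ of $A$, the product $vv'+\hbar W(v)U(v')$ is associative modulo $\hbar^2$.

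The reductions of $\kappa^L$ depend only on the class, and by~\eqref{eq:first} they form a $G$-invariant family. If they all vanish, we may take $\kappa^L=0$. Then $\ell$ takes values in the module of constant $1$-cocycles, which by Lemma~\ref{le:koszul} is $V^*\oplus\operatorname{Ind}_{S_2\times S_{n-2}}^G(\mathrm{sgn}\boxtimes1)$. By Shapiro's lemma, such classes form a quotient of
\begin{equation}\label{eq:shapiro}
\Hom(S_{n-1},\F)\oplus H^1(S_2\times S_{n-2},\mathrm{sgn}\boxtimes1).
\end{equation}

\emph{Characteristic other than two.} Both summands of~\eqref{eq:shapiro} vanish, the second because a central element acts by $-1$. The reductions at $(12)$ and $(12)(34)$ vanish. The vector $\kappa^L_{12}[1]$ is negated by $s$, so it is a multiple of $x_1-x_2$. The reduction at $(123)$ is $\mathrm{vol}_{(123)}$ times a combination of $x_1$ and $z$, and these two forms are independent modulo $I_{(123)}$ exactly when $n\geq4$. The reduction of $f\mu+qz\omega$ at $(123)$ takes the value $-(fx_1+qz)$ on the pair $(1,2)$. The claim follows.

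\emph{Characteristic two: an upper bound.} Since ${}^s\ell_s=\ell_s$, we have $(\ell_s)_1[s]=(\ell_s)_2[s]$, and so $(d\ell_s)_{12}[s]=0$. Hence $\kappa^L_{12}[s]$ is fixed by $s$, and its terms in $x_1,x_2$ cancel modulo $I_s$. Together with centralizer invariance, this shows that the reductions are determined by the following values, which lie in the indicated spans modulo $I_h$:
\[
\begin{array}{c|c|c|c|c}
\kappa^L_{12}[1]&\kappa^L_{12}[s]&\kappa^L_{13}[s]&\kappa^L_{12}[(123)]&\kappa^L_{13}[(12)(34)]\\\hline
x_1+x_2,\ z&z&x_1,\ x_3,\ z&x_1,\ z&x_1+x_3,\ z
\end{array}
\]
The total dimension is $10$ for $n\geq5$, $9$ for $n=4$, and $6$ for $n=3$. The space~\eqref{eq:shapiro} has dimension $3$ for $n\geq4$ and $2$ for $n=3$. So $\dim\cE$ is at most $13$, $12$, or $8$, respectively. These are the dimensions of the spaces of linear data.

\emph{Characteristic two: independence.} For $\sigma=(23)$, a linear datum has
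\[
(\ell_\sigma)_1=a_1+a_2\sigma+(p_1+p_2\sigma)L_1.
\]
An element $\sigma u_1\sigma+u_1$ has coefficient zero at every permutation commuting with $\sigma$. So if $\ell$ is a coboundary, the coefficients of $1$, $\sigma$, $(14)$, and $\sigma(14)$ give $X,Y\in\F E$. (Recall that $Y=0$ if $n=3$.) Then $\ell=0$.

If the class is zero, it follows that $\kappa^L=du$ with $u$ invariant. The five values above are
\[
a(x_1+x_2)+q_0z,\qquad q_1z,\qquad px_3+q_2z,\qquad fx_1+q_3z,\qquad q_4z.
\]
Their vanishing gives $a=p=f=0$ and $q=0$, given the normalizations for $n=3,4$. Finally, invariance of $u$ gives $(du)_{12}[s]=0$, so $b=0$.
\end{proof}

\section{Derivations and reduction techniques}\label{sec:reduction}

This section rewrites Lemma~\ref{le:pbw} in terms of the operators of Section~\ref{sec:algebras}.

\subsection*{Jacobi sums}
For a linear cochain $\kappa$, let $J\kappa=\cyc[x_3,\kappa_{12}]$, computed in $T$.

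\begin{lemma}\label{le:jacobi}
Let $\tau$ be an invariant constant $2$-cocycle. The elements $J\alpha$, $J\mu$, and $J(z\tau)$ lie in $R$, and for any $2$-cochain $\kappa$ with values in $B\oplus M$,
\[
\kappa(J\alpha)=2\cyc\kappa_{12},\qquad \kappa(J\mu)=\partial_\mu\kappa,\qquad \kappa(J(z\tau))=\cyc\tr(\kappa)_3\,\tau_{12}.
\]
Moreover, $\tr(\alpha)_i=nx_i-z$, $\tr(\mu)_i=[x_i,K]$, and $\tr(\omega)=0$. In characteristic two, also $J\beta\in R$, $\kappa(J\beta)=\partial_\beta\kappa$, and $\tr(\beta)_i=[x_i,\Omega]$.
\end{lemma}

\begin{proof}
We have $[x_3,\alpha_{12}]=r_{31}+r_{23}$ and $[x_3,\beta_{12}]=(r_{31}+r_{23})s$, while
\[
[x_3,\mu_{12}]=(x_3x_1-x_1x_2)(213)-(x_3x_2-x_2x_1)(123)+\sum_{k>3}\bigl(r_{31}(21k)+r_{23}(12k)\bigr).
\]
The first two terms have cyclic sum zero. Reindexing gives the formulas for $\alpha$, $\beta$, and $\mu$. Since $d\tau=0$, we have $J(z\tau)=\cyc[x_3,z]\tau_{12}$. For the traces, use $x_j(1j)=(1j)x_1$ and $x_j(1jk)=(1jk)x_1$, and note that permutations fixing $1$ commute with $x_1$.
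\end{proof}

\subsection*{Derivations}
For the rest of this section, $\operatorname{char}\F=2$. On permutations, $\eta$ sums over the ways to resolve one crossing, much like the differential of the strand algebras in~\cite{LOT}. For maps $W,W'$ defined on $M$, put $(W\wedge W')_{ij}=W(x_i)W'(x_j)+W(x_j)W'(x_i)$.

\begin{lemma}\label{le:derivations}
The derivation $\eta$ exists, $\g$ preserves $R$, and $D$ and $\theta$ kill $R$. Further:
\begin{enumerate}
\item $\eta(x_i)=\sum_{j\neq i}x_{\min(i,j)}(ij)$, $\eta(z)=0$, $\eta(\Omega)=\Omega^2=K+\binom n2$, and $\eta(\Omega^2)=0$.
\item $E$ is central in $\g$, $[\eps,\eta]=\eta$, $E^2=E$, $\eps^2=\eps$, and $\eta^2=0$.
\item $[X,D]=aD+a_2\theta$ and $[X,\theta]=(a+a_1)\theta$, and similarly for $Y$.
\item $D\wedge D=0$, $D\wedge\theta=\theta\wedge D=\omega_2$, $\theta\wedge\theta=\omega_3$, $D\circ\nu=f\omega_3+nq$, and $\theta\circ\nu=b\omega_3$.
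\item $X\cdot\nu_0=(a+a_1)b\,\beta+(af+a_2b)\mu$, and similarly for $Y$. The action of $\g$ on $Q$ is as in Table~\ref{tab:values}.
\end{enumerate}
\end{lemma}

\begin{proof}
The algebra $T$ is generated by $x_1$ and the $\sigma_i=(i,i+1)$, subject to the Coxeter relations and $[\sigma_i,x_1]=0$ for $i\geq2$. The rule for $\eta$ respects these. For example, both sides of the braid relation go to $\sigma_i\sigma_{i+1}+\sigma_{i+1}\sigma_i+1$. The formula for $\eta(x_i)$ follows by induction from $x_{i+1}=\sigma_ix_i\sigma_i$, and it gives $\eta(z)=0$.

The Jucys--Murphy elements $y_i=\sum_{j>i}(ij)$ commute and satisfy $y_i=\sigma_iy_{i+1}\sigma_i+\sigma_i$. Downward induction gives $\eta(y_i)=y_i^2$. Since $\Omega=\sum y_i$ and $L_1=y_1$, we obtain (1), and (2) and (3) follow by evaluating on generators. From $[L_1,x_2]=[x_1,L_2]=[x_1,s]=\beta_{12}$ and $\eta(x_2)=x_1s+x_2y_2$, we get $\theta(r_{12})=0$ and $\eta(r_{12})=r_{12}(y_1+y_2)$. The assertions about $R$ follow, since $r_{12}$ generates $R$ as a bimodule.

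Part (4) follows from $C_{12}=L_1s+1$, $C_{21}=L_2s+1$, and $[L_1,L_2]=C_{12}+C_{21}$.

In (5), the actions of $E$ and $\eps$ record degree and parity. For $\eta$ we have $(\eta\cdot\kappa)_{12}=\eta(\kappa_{12})+\kappa_{12}(y_1+y_2)$. This gives $\eta\cdot\omega_0=\omega_1+\omega_2$, $\eta\cdot\omega_1=\omega_3$, and
\[
(\eta\cdot\beta)_{12}=x_1[y_1,s]+[x_1,s]y_2=x_1(C_{12}+C_{21})+(x_1+x_2)C_{12}=\mu_{12}.
\]
Since $(\omega_3+\omega_4)_{12}=y_1y_2$, it also gives $\eta\cdot(\omega_3+\omega_4)=0$. The other values follow from $\eta^2=0$.
\end{proof}

\subsection*{A twisted multiplication}
For $\Gamma=\sum W\otimes\tau\in\g\otimes Q$, $t\in T$, and $r\in R$, put $\Gamma(t,r)=\sum W(t)\tau(r)$. We say that a constant $2$-cochain $\gamma$ \textbf{splits} $\Gamma$ if
\[
\gamma(gr)+g\gamma(r)=\Gamma(g,r)\qquad\text{for all }g\in G,\ r\in R.
\]

\begin{proposition}\label{prop:criterion}
The algebra $\cH(\gamma)$ is PBW if and only if $\gamma$ splits $\Delta$, $\Theta(\gamma)=0$, and
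\begin{equation}\label{eq:linear}
d(\gamma+wq)+\cyc\Delta(x_3,r_{12})+(X\cdot\nu_0)\cup D+(Y\cdot\nu_0)\cup\theta+zZ=0.
\end{equation}
\end{proposition}

\begin{proof}
Write $(X_0,X_1)=(X,Y)$ and $(U_0,U_1)=(D,\theta)$, and sum over repeated indices $i,j\in\{0,1\}$. For $m=\sum x_kb_k\in M$, let $\tilde m$ be the same expression read in $T_\ell$. Then $g\tilde m=\widetilde{gm}+X_i(g)U_i(m)$.

Define a right $B$-linear map $\Phi:T\to T_\ell$ as the identity on $B$ and, inductively, by
\[
\Phi(tm)=\Phi(t)\tilde m+\Phi(X_i(t))U_i(m).
\]
By the Leibniz rule, the right side takes the same value on $(tg,m)$ and $(t,gm)$. So $\Phi$ is well defined on $T_{d+1}=T_d\otimes_BM$. It preserves leading terms and is therefore bijective. Transport the product of $T_\ell$ to a product $*$ on $T$. Then $t*g=tg$ and
\[
t*m=tm+X_i(t)U_i(m).
\]
Expanding $t*(mm')=(t*m)*m'+t*(X_j(m)U_j(m'))$ gives
\[
t*(mm')=tmm'+X_i(t)U_i(mm')+X_jX_i(t)\,U_i(m)U_j(m')+X_i(t)\,[X_j,U_i](m)\,U_j(m').
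\]
By Lemma~\ref{le:derivations}, $\delta_i=U_i\circ\nu+[X_j,U_i]\wedge U_j$ and $\Delta=X_jX_i\otimes(U_i\wedge U_j)+X_i\otimes\delta_i$.

In $(T,*)$, the second relation of~\eqref{eq:two} says that $P=\rho(R)$, where $\rho(r)=r+\nu(r)+\gamma(r)$. Since $U_i(R)=0$, the formulas above give
\[
t*\rho(r)=t\rho(r)+\Delta(t,r).
\]
Condition (i) of Lemma~\ref{le:pbw} requires $g*\rho(r)=\rho(gr)$. As $\nu$ is invariant, this says that $\gamma$ splits $\Delta$.

The element in condition (ii) is
\[
J\nu+d\gamma+\cyc\Delta(x_3,r_{12})+\cyc X_i(\rho(r_{12}))U_i(x_3).
\]
Modulo $P$ we have $J\nu\equiv(\nu+\gamma)(J\nu)$ and $X_i(\rho(r))\equiv(X_i\cdot(\nu+\gamma))(r)$. Since $P\cap(B\oplus M)=0$, condition (ii) becomes
\[
(\nu+\gamma)(J\nu)+d\gamma+\cyc\Delta(x_3,r_{12})+(X_i\cdot(\nu+\gamma))\cup U_i=0.
\]
By Lemma~\ref{le:jacobi}, the constant part is $\Theta(\gamma)$. In the linear part, $(b\partial_\beta+f\partial_\mu)\nu_0=0$ by Lemmas~\ref{le:mu} and~\ref{le:table}. Also $\tr(\nu_0)_3=[x_3,w]$, so $\cyc\tr(\nu_0)_3q_{12}=d(wq)$. Since $X(z)=az$ and $Y(z)=pz$, the terms coming from $zq$ add up to $zZ$. This gives~\eqref{eq:linear}.
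\end{proof}

\section{Lifting the cocycles}\label{sec:lifting}

We now prove the results of Section~\ref{sec:algebras}. The calculations with permutations are deferred to Section~\ref{sec:clearing}.

\subsection*{Characteristic other than two}

\begin{proof}[Proof of Theorem~\ref{thm:odd}]
By Proposition~\ref{prop:first}, we may take $\ell=0$ and $\kappa^L=a\alpha+f\mu+qz\omega$. Write $\kappa^C=-qfK\omega+\gamma$. Condition (i) of Lemma~\ref{le:pbw} says that $\gamma$ is invariant. Condition (ii) says that $\kappa(J\kappa^L)+d\kappa^C=0$, that is,
\begin{equation}\label{eq:odd}
2a\cyc\kappa_{12}+f\partial_\mu\kappa+q\cyc\tr(\kappa)_3\,\omega_{12}+d\kappa^C=0.
\end{equation}

\emph{First obstruction.} We have $\partial_\mu\mu=\partial_\mu\omega=0$ by Lemma~\ref{le:mu}, and $\cyc\tr(\mu)_3\omega_{12}=d(K\omega)$. So the linear part of~\eqref{eq:odd} is
\[
af\Bigl(2\cyc\mu_{12}+\partial_\mu\alpha\Bigr)+aq\cyc(nx_3+z)\omega_{12}+d\gamma=0.
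\]
If $n\geq4$, the coefficient of $(124)$, taken modulo $I_{(124)}$, gives
\[
0=af(x_2+x_3)+aq(nx_3+z)=(af+3aq)x_1+\bigl(af+(n+1)aq\bigr)x_3+aq\sum_{k\geq5}x_k.
\]
Hence $aq=0$ (for $n=4$, subtract the two coefficients), and then $af=0$. If $n=3$, then $q=0$, and invariance gives $(d\gamma)[(123)]=0$. The coefficient of $(123)$ is then $-2afz$, so again $af=0$. Thus the linear part vanishes exactly when $af=aq=0$ and $d\gamma=0$. By~\eqref{eq:constants}, the last condition means $\gamma=c\omega$.

\emph{Second obstruction.} The constant part of~\eqref{eq:odd} is now $2ac\cyc\omega_{12}$. For $n\geq4$, the sum has coefficient $-1$ at $(124)$. For $n=3$, it equals $3\omega_{12}$. This gives the stated conditions.

\emph{Equivalence.} Equivalent normal forms have the same $a,f,q$ by Proposition~\ref{prop:first}. Their generators therefore differ by an invariant constant $1$-cocycle, which is a scalar $t_0$ by~\eqref{eq:constants}. Passing to the generators $x_i+t_0$ replaces $c$ by $c-t_0(f+nq)$.
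\end{proof}

\subsection*{Characteristic two}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
The first assertion is Proposition~\ref{prop:first}. We take the conditions of Proposition~\ref{prop:criterion} in turn.

\emph{Splitting.} Suppose $\gamma$ splits $\Delta$. For $\sigma=(12)$, and for $\sigma=(34)$ if $n\geq4$, we get
\[
[\sigma,\gamma_{12}]=\sigma e'_{12}+e''_{12}.
\]
The left side has coefficient zero at permutations commuting with $\sigma$. For $\sigma=(12)$, use $1$ and $\sigma$. For $\sigma=(34)$, use those of $1$, $(12)$, $(15)$, $(125)$, $(15)(26)$ that lie in $S_n$, and their products with $\sigma$. This gives (a).

Conversely, if (a) holds, the cochain $\chi'$ of Lemma~\ref{le:split} splits $\Delta$. All splittings then have the form $\gamma=wq+\chi'+\gamma'$ with $\gamma'$ invariant.

\emph{First obstruction.} By Lemmas~\ref{le:derivations}(5) and~\ref{le:split}, equation~\eqref{eq:linear} becomes
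\begin{equation}\label{eq:reduced}
d\gamma'=\cyc x_3e_{12}+(b_X\beta+f_X\mu)\cup D+(b_Y\beta+f_Y\mu)\cup\theta+e'_0zO_4+zZ.
\end{equation}
The right side is invariant under $S_3\times S_{n-3}$. By the definitions and Lemma~\ref{le:table}, it is supported on the orbits of the $g_j$. Its coefficient at $g_j$ is $\lambda_j+Z_jz$, with $\lambda_j$ as in Table~\ref{tab:orbits}. (Note that $e'_0=0$ unless $n=3$.) On the left,
\begin{equation}\label{eq:dgamma}
(d\gamma')[g]=\cyc\gamma'_{12}[g]\,(x_3+x_{g(3)}).
\end{equation}
For $g=g_j$, this lies in $I_g$ and involves only $x_1,\dots,x_{n_j}$. By invariance, it is zero for $j=1,2,4$ and a multiple of $x_3+x_4$ for $j=6$.

If $n>n_j$, the coefficient of $x_n$ therefore forces $Z_j=0$. So for every $n\geq n_j$ we may replace $Z_jz$ by $Z_j(x_1+\dots+x_{n_j})$. The restrictions on~\eqref{eq:dgamma} just listed then force each test scalar to equal $Z_j$. This is (b).

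Conversely, assume (b). By Lemma~\ref{le:primitives}, the cochain $\sum_jZ_j\chi^{(j)}$ solves~\eqref{eq:reduced}. By~\eqref{eq:constants}, the other invariant solutions differ from it by elements $c\in Q$.

\emph{Second obstruction.} The remaining condition is $\Theta(\gamma)=0$, which completes (c).

Now let $n\geq7$. Conditions (a) and (b) say that $\Delta$, $X\cdot\nu_0$, $Y\cdot\nu_0$, and $Z$ vanish, and then $\chi=0$. In this case
\[
X(w)=a_1b\,\Omega+a_2b\,\Omega^2=aw,
\]
and likewise $Y(w)=pw$. As $w$ is central in $B$, we get $\Theta(wq)=wZ=0$. This proves~\eqref{eq:stable}.

\emph{Equivalence.} By~\eqref{eq:constants}, the changes of lifts that preserve the linear datum are $x_k\mapsto x_k+U(x_k)$, with $U=t_0D+t_1\theta$. In the notation of Proposition~\ref{prop:criterion}, such a change adds $X_iU\wedge U_i+t_1^2\omega_3$ to the commutators. Rewriting the linear part $\nu+X_i\wedge U_i$ in the new generators adds $U\circ\nu+UX_i\wedge U_i$. The total is $t_0\delta_0+t_1\delta_1+t_1^2\omega_3$.
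\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:doa}]
The first assertion is in Proposition~\ref{prop:first}. For $X=aE$ and $Y=pE$, we find
\begin{equation}\label{eq:doa}
\begin{gathered}
e'=e''=0,\qquad e=(af+pb)\omega_3+naq,\qquad (b_X,f_X,b_Y,f_Y)=(ab,af,pb,pf),\\
Z=(b\partial_\beta+f\partial_\mu)q+q\cup(uD+v\theta),\qquad u=a+(n-1)q_0,\quad v=p+q_1+nq_2.
\end{gathered}
\end{equation}
So (a) holds, and Lemma~\ref{le:second} reduces $\Theta(\gamma)=0$ to $\Theta(c)=0$.

Let $n\geq7$. Then~\eqref{eq:stable} says that $naq=0$, that $(a,p)=0$ or $(b,f)=0$, and that $Z=\Theta(c)=0$. By Table~\ref{tab:values}, for $\tau\in Q$ and scalars $u,v$, the element $(b\partial_\beta+f\partial_\mu)\tau+q\cup(uD+v\theta)$ vanishes exactly when
\begin{gather*}
uq_i=vq_i=0\quad(i=0,1,4),\qquad b\tau_1=f\tau_0,\qquad b\tau_4=f\tau_1,\\
b(\tau_1+\tau_2)=uq_3+vq_2,\qquad f(\tau_1+\tau_2)=vq_3.
\end{gather*}
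We need this system for $\tau=q$, with $u,v$ as in~\eqref{eq:doa}, and for $\tau=c$, with $u=(n-1)c_0$ and $v=c_1+nc_2$.

Suppose $b=f=0$. If $q=0$, there is no condition. If $q\neq0$, the system says that $v=0$, and that $u=0$ unless $q\in\F\omega_2$. This gives families (1), (2), (5), and (6).

Suppose $(b,f)\neq0$, so that $a=p=0$. The equations $b\tau_1=f\tau_0$ and $b\tau_4=f\tau_1$ say that $\tau\in\Span\{\xi,\omega_2,\omega_3\}$. If $n$ is odd, the others say that $(\tau_1+\tau_2)(q+b\omega_2+f\omega_3)=0$, which gives (3) and (4). If $n$ is even, then $(u,v)=(\tau_0,\tau_1)$. Taking $\tau=q$ gives $q_0=q_1=q_2=bq_4=0$. For $c=t\xi+t'\omega_2+c_3\omega_3$, the system then says that $t'=tbq_3$, which gives (7).
\end{proof}

\section{Computing the obstructions}\label{sec:clearing}

In this section, a term containing letters $k,l,m$ is summed over all distinct values greater than $3$ of those letters. We write $\av{t}=\sum_{\pi\in S_3}\mathrm{sgn}(\pi)\,\pi t\pi^{-1}$. For invariant $\kappa$, we have $\partial_\mu\kappa=\av{\kappa_{12}(31k)}$, and in characteristic two $\partial_\beta\kappa=\av{\kappa_{12}(13)}$.

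\subsection*{Identities valid for all $n$}

\begin{lemma}\label{le:mu}
In every characteristic, $\partial_\mu\mu=\partial_\mu\omega=0$.
\end{lemma}

\begin{proof}
Multiplying out gives
\[
C_{21}(31k)=(21k)+(12)(3k)+(21k3l),\qquad C_{12}(31k)=(32k)+(23)(1k)+(32l1k).
\]
Conjugation by the even permutation $(123)$ takes the first sum to the second, and it takes $x_1$ to $x_2$.
\end{proof}

From now on, $\operatorname{char}\F=2$.

\begin{lemma}\label{le:table}
The entries of Table~\ref{tab:values} are correct, and $\cyc L_3q_{12}=q\cup\theta$ for $q\in Q$. Moreover,
\[
\partial_\beta\beta=0,\qquad \partial_\beta\mu=\partial_\mu\beta,\qquad \beta\cup\theta=\cyc(x_1+x_2)(12)(3k),\qquad \mu\cup\theta=\av{x_2(12k)(3l)}.
\]
\end{lemma}

\begin{proof}
The identity for $q\cup\theta$ comes from applying $\theta$ to $dq=0$. The columns $\tr(\gamma)$ and $\gamma\cup D$ are immediate from the definitions, and the action of $\g$ is in Lemma~\ref{le:derivations}.

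For the rest, note that $\av{t}$ is unchanged by relabelling $1,2,3$ and the letters, and that it vanishes if $t$ is fixed by a relabelling of order two. Also $\av{(123)}=O_4$, $\av{(12k)}=O_5$, $\av{(123k)}=O_8$, and $\av{(12k)(3l)}=O_9$. The last two columns of the table now follow from Lemma~\ref{le:mu} and these products:
\begin{align*}
(\omega_1)_{12}(13)&=(132),\qquad\qquad(\omega_1)_{12}(31k)=(321k),\\
(\omega_2)_{12}(13)&=1+(123)+(13k)+(13)(2k),\\
(\omega_2)_{12}(31k)&=(1k)+(3k)+(231k)+(312k)+(3l1k)+(31k)(2l),\\
C_{21}(13)&=(12)+(213k),\qquad\qquad C_{12}(13)=(23)+(132k),\\
(\omega_4)_{12}(13)&=(2k)+(123k)+(13k)(2l),\\
(\omega_4)_{12}(31k)&=(12k)+(23k)+(1k)(2l)+(3k)(2l)+(23l1k)+(12k3l)+(3l1k)(2m).
\end{align*}
The same products give $\partial_\beta\beta=\av{(x_1+x_2)(132)}=0$ and
\[
\partial_\beta\mu=\av{x_1(213k)+x_2(132k)}=\av{(x_2+x_1)(321k)}=\partial_\mu\beta.
\]

It remains to compute the products with $\theta$. We have $\omega_0\cup\theta=L_1+L_2+L_3=O_3$ and $\omega_2\cup\theta=\cyc[L_1,L_2]=\omega_3\cup D$. The values for $\omega_1$ and $\beta$ follow from $sL_3=(123)+(132)+(12)(3k)$. Next,
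\[
C_{12}L_3=(12)+(23)+(132k)+(312k)+(12k)(3l).
\]
Conjugation by $(13)$ fixes $x_2$ and the sum of the first four terms. This evaluates $\omega_3\cup\theta=\av{C_{12}L_3}$ and $\mu\cup\theta=\av{x_2C_{12}L_3}$. Finally, $\omega_4\cup\theta$ is the sum of
\begin{align*}
\av{(13)(2k)L_3}&=\av{(2k)+(213k)+(132k)+(13l)(2k)}=O_9,\\
\cyc(1k)(2l)L_3&=\av{(13k)(2l)+(31k)(2l)}+3O_{10}=O_{10}.\qedhere
\end{align*}
\end{proof}

\subsection*{Clearing the first obstruction for $n\leq6$}
Let $i\in\{2,3\}$ and $n\leq4$, or let $i=4$ and $n=5$. The pairs $(\{j,j'\},g)$ with $g$ in the support of $(\omega_i)_{jj'}$ form one $S_n$-orbit, and their stabilizers lie in the alternating group $A_n$. Let $\omega_i^+$ be the part of $\omega_i$ supported on one of the two $A_n$-orbits, chosen once and for all.

For $n=3$, define constant cochains $\psi_0,\psi_1$ by their values on the pairs $(1,2)$, $(1,3)$, $(2,3)$:
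\[
\psi_0:\ 0,\ \ 1+(123),\ \ (123)+(132);\qquad\qquad\psi_1:\ 0,\ \ (13)+(23),\ \ (12)+(13).
\]
Outside the stated ranges, set $\omega_i^+=0$ and $\psi_i=0$.

\begin{lemma}\label{le:split}
Assume condition \textup{(a)}, and let $\Delta'=\eps\otimes e'+\eta\otimes e''$. The cochain
\[
\chi'=e'_0\psi_0+e'_1\psi_1+e''_2\omega_3^++\sum_{i=2}^4\bigl(e'_i\,\omega_i^++e''_i\,\eta\cdot\omega_i^+\bigr)
\]
splits $\Delta$, and
\[
d\chi'+\cyc\Delta'(x_3,r_{12})=\bigl((e'_1+e'_2)\beta+e''_2\mu\bigr)\cup D+\bigl((e''_2+e'_4)\beta+e''_4\mu\bigr)\cup\theta+e'_0zO_4.
\]
\end{lemma}

\begin{proof}
Since $E(g)=0$, splitting $\Delta$ is the same as splitting $\Delta'$. Note also that $e'_4=e''_4=0$ for $n\leq4$. So by (a) it suffices to check, in each column below, that $\gamma$ splits $\Gamma$ and that $\Lambda=d\gamma+\cyc\Gamma(x_3,r_{12})$ is as shown.
\[
\begin{array}{c|ccccc}
\gamma&\psi_0&\psi_1&\omega_2^+&\omega_3^+&\omega_4^+\\\hline
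\Gamma&\eps\otimes\omega_0+\eta\otimes\omega_1&\eps\otimes\omega_1+\eta\otimes\omega_0&\eps\otimes\omega_2&\eps\otimes\omega_3&\eps\otimes\omega_4\\
\Lambda&zO_4&\beta\cup D&\beta\cup D&0&\beta\cup\theta
\end{array}
\]
\[
\begin{array}{c|ccc}
\gamma&\eta\cdot\omega_2^+&\eta\cdot\omega_3^+&\eta\cdot\omega_4^+\\\hline
\Gamma&\eta\otimes\omega_2+\eps\otimes\omega_3&\eta\otimes\omega_3&\eta\otimes\omega_4\\
\Lambda&\mu\cup D+\beta\cup\theta&0&\mu\cup\theta
\end{array}
\]

For $\psi_0$ and $\psi_1$, splitting is checked by substitution for the generators $(12)$ and $(23)$. We have $d\psi_0=(x_1+x_3)O_4$ and $\cyc\eta(x_3)(12)=x_2O_4$, while $d\psi_1=\beta\cup D$ and $\eta(z)=0$.

An odd permutation sends $\omega_i^+$ to $\omega_i^++\omega_i$, so $\omega_i^+$ splits $\eps\otimes\omega_i$. Here $\Lambda=d\omega_i^+$, which we read from~\eqref{eq:dgamma}. A $3$-cycle occurs in $\omega_3^+$ for all three of its pairs or for none, so $d\omega_3^+=0$. The element $(12)$ occurs in $\omega_2^+$ for exactly one of the pairs $\{1,3\}$ and $\{2,3\}$. The same holds for $(12)(34)$ in $\omega_4^+$. Each thus has coefficient $x_1+x_2$, and elements outside their $(S_3\times S_{n-3})$-orbits have coefficient zero. The same calculation applies to every triple of indices.

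For the second array, extend $\Lambda$ to $RM\cap MR$, which is the right $B$-span of the elements $r_{ij}x_h+r_{jh}x_i+r_{hi}x_j$. On an element $\sum rm=\sum m'r'$, the extension takes the value
\[
\sum\gamma(r)m+\sum\bigl(m'\gamma(r')+\Gamma(m',r')\bigr).
\]
The splitting identity makes this well defined. Likewise, regard $\kappa\cup U$ as the map $rm\mapsto\kappa(r)U(m)$. These constructions are natural under the automorphism $1+\hbar\eta$ of $T[\hbar]/(\hbar^2)$, which preserves $B$, $M$, and $R$. So we may act by $\eta$ on the last three columns of the first array. Using $[\eta,\eps]=\eta$, $[\eta,D]=\theta$, $[\eta,\theta]=0$, and Lemma~\ref{le:derivations}(5), we obtain the second array.
\end{proof}

Next define invariant cochains $\chi^{(j)}$ by their values at $(1,2)$, as follows. All those not listed are zero.
\begin{itemize}
\item For $n=4$, let $\chi^{(3)}=(34)$, $\chi^{(5)}=K$, $\chi^{(6)}=(12)(34)$, and $\chi^{(8)}=Ks$.
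\item For $n=5$, let $\chi^{(7)}$ be the sum of the double transpositions fixing $1$ or $2$. Let $\chi^{(9)}$ be $L_1+L_2$ plus the sum of the elements of cycle type $(3,2)$ whose $2$-cycle is not $(12)$.
\item For $n=6$, let $\chi^{(10)}$ be the sum of the triple transpositions not having $(12)$ as a cycle.
\end{itemize}

\begin{lemma}\label{le:primitives}
Assume condition \textup{(b)}. Then $Z_j\,d\chi^{(j)}$ is supported on the orbit of $g_j$, and for $n\geq n_j$ its coefficient at $g_j$ is $\lambda_j+Z_jz$.
\end{lemma}

\begin{proof}
If $n>n_j$, or if $j=1,2,4$, both quantities vanish. In the other cases $n=n_j$, and (b) gives $\lambda_j+Z_jz=Z_jh_j$, where
\[
h_3=h_5=x_1+x_4,\quad h_6=x_3+x_4,\quad h_7=z+x_3,\quad h_9=z+x_2,\quad h_8=h_{10}=z.
\]
By~\eqref{eq:dgamma}, $h_j$ is also the coefficient of $g_j$ in $d\chi^{(j)}$. For $j=8$, use that $Ks$ is $L_1+L_2$ plus the sum of the $4$-cycles in which $1$ and $2$ are adjacent. The summands $L_1+L_2$ contribute nothing, since $d\omega_2=0$. A permutation with the cycle type of $g_j$ that is outside its orbit has a $2$-cycle or $3$-cycle contained in $\{1,2,3\}$. For such a permutation, the terms of~\eqref{eq:dgamma} vanish or cancel.
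\end{proof}

\begin{definition}\label{def:chi}
For a linear datum satisfying (a) and (b), let $\chi=\chi'+\sum_jZ_j\chi^{(j)}$.
\end{definition}

\subsection*{Clearing the second obstruction for orbifold algebras}

\begin{lemma}\label{le:second}
If $X=aE$, $Y=pE$, and \textup{(b)} holds, then $\Theta(wq+\chi)=0$.
\end{lemma}

\begin{proof}
The case $n\geq7$ was treated in Section~\ref{sec:lifting}. We use~\eqref{eq:doa}, together with
\[
\Theta(wq)=w\Theta(q)=w\bigl(Z+q\cup(aD+p\theta)\bigr).
\]
Table~\ref{tab:values} gives $Z_6=vq_1$ for $n\geq4$. Note that $\Omega^2=K$ for $n=4,5$.

\smallskip\noindent\textbf{Case $n=3$.} Here $\chi=0$, $p=f=0$, and $e=aq$. By (b), $Z=e_0O_1+e_1O_2+e_3O_4=aq\cup D$. Hence $\Theta(q)=0$.

\smallskip\noindent\textbf{Case $n=4$.} Condition (b) gives $ab=pb=0$ and $Z=afO_5+fq_1O_8$. If $b\neq0$, then $a=p=0$ and $q_1^2=Z_6=0$. So $Z$, $\chi$, and $\Theta(q)$ all vanish.

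If $b=0$, Table~\ref{tab:values} gives $fq_0=Z_4+Z_5+Z_6=af$. Hence $\chi=fK(q_0\omega_0+q_1\omega_1)$, and $wq+\chi=fK(q_2\omega_2+q_3\omega_3)$. The map $\Theta$ kills $\omega_2$ and $\omega_3$, because $b=0$, $n$ is even, and $O_9=0$.

\smallskip\noindent\textbf{Case $n=5$.} Condition (b) gives $ab=af=0$ and $aq_4=pb$. Since $a=0$ or $b=0$, both $aq_4$ and $pb$ vanish. Thus $Z=pfO_9$ and $\chi=pf\chi^{(9)}$. If $pf=0$, then $aw=pw=0$ and we are done.

Otherwise $a=b=0$ and $w=fK$. The product $KL_1$ is $L_1$ plus the sum of the elements of type $(3,2)$ whose $2$-cycle moves $1$. Therefore $\chi^{(9)}=K\omega_2+\Upsilon$, where $\Upsilon_{12}$ is the sum of the six elements of type $(3,2)$ whose $3$-cycle moves both $1$ and $2$. We have $\tr(\Upsilon)=0$, and
\[
\Upsilon_{12}(314)=\bigl[(23)(154)+(12)(345)\bigr]+\bigl[(2154)+(3245)\bigr]+\bigl[(1325)+(2135)\bigr].
\]
The two terms in each bracket are conjugate under $S_3\times S_2$. Hence $\partial_\mu\Upsilon=0$ and $\Theta(\Upsilon)=0$. It follows that
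\[
\Theta(\chi)=pfK\,\Theta(\omega_2)=pfK(fO_9+q\cup\theta)=\Theta(wq).
\]

\smallskip\noindent\textbf{Case $n=6$.} Condition (b) gives $aw=pw=0$ and $Z=vq_4O_{10}$. If $vq_4=0$, we are done. Otherwise $Z_6=0$ gives $q_1=0$, so $p=v\neq0$ and $b=f=0$. Each triple transposition occurs four times in $\tr(\chi^{(10)})_i$, so this trace is zero. Hence $\Theta(wq+\chi)=\Theta(\chi)=0$.
\end{proof}

\end{document}
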